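\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Internal DLA and the Gaussian free field:\\ a short proof by energy comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jerison, Levine and Sheffield proved that the fluctuations of internal DLA on $\Z^d$ scale to the augmented Gaussian free field. Their proof relies on earlier theorems that bound the maximal distance between the cluster and a ball. We give a short proof of all three forms of their limit theorem that uses no previous result about internal DLA. The main step is an exact computation with the potential kernel. It shows that the first $n$ particles settle at mean-square distance $O(\log n)$ from the spheres on which they are expected to settle.
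\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Internal diffusion limited aggregation (internal DLA) \cite{MD,DF} grows a cluster in $\Z^d$, $d\ge2$, from a sequence of independent simple random walks started at the origin. Set $A_0=\emptyset$. The $j$th walk settles at the first site $X_j$ it visits outside $A_{j-1}$, and the \textbf{occupied set} becomes $A_j=\{X_1,\dots,X_j\}$. Let $B_r$ be the open ball of radius $r$ about the origin, $\B_r=B_r\cap\Z^d$, and $r(t)=(t/\omega_d)^{1/d}$, where $\omega_d$ is the volume of $B_1$.

Lawler, Bramson and Griffeath \cite{LBG} showed that $A_n$ is close to $\B_{r(n)}$. The maximal error was bounded by a power of $n$ in \cite{Lawler}, and by powers of $\log n$ in \cite{AG1,AG2,JLS1,JLS2}. Jerison, Levine and Sheffield \cite{JLS} then used the logarithmic bounds to identify the scaling limit of the fluctuations. Our aim is to reach their theorem directly.

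The sum of a discrete harmonic function over the cluster, once centered, is a martingale. What takes work is to show that the cluster is round enough for these martingales to have a deterministic limiting variance and to capture the fluctuations. It turns out that roundness in mean square suffices, and that this has a very short proof.

Here is the idea. Let $a$ be the potential kernel of the walk. The function
\begin{equation}\label{e.gamma}
\gamma_j(x)=|x|^2-j\,a(x)
\end{equation}
is a well whose bottom lies along the sphere of radius $r(j)$, and whose sides rise at least quadratically. So we would like $\gamma_j(X_j)$ to be nearly minimal. We compare $X_j$ with the point $Y_j$ at which a walk exits $\B_{r(j)}$. Put a unit charge at each $X_j$, and spread an opposite charge according to the law of each $Y_j$. The total charge has nonnegative Coulomb energy. When its expected energy is expanded by optional stopping, this inequality says that $\sum_j\EE\gamma_j(X_j)$ exceeds $\sum_j\EE\gamma_j(Y_j)$ by at most a small self-energy term. The $Y_j$ lie at the bottoms of their wells, so on average the $X_j$ lie near the bottoms too.

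\subsection{Continuous time and the augmented GFF}

Let $T(t)$ be a rate one Poisson counting process, independent of the walks. The cluster at time $t$ is $A_{T(t)}$. The \textbf{arrival time} and the \textbf{lateness} of a site are
\[
F(x)=\inf\{t: x\in A_{T(t)}\},\qquad L(x)=r(F(x))-|x| .
\]

Following \cite{JLS}, the \textbf{augmented Gaussian free field} $h$ is specified by the centered Gaussian family $\Phi_h(\psi,t)$, indexed by real harmonic polynomials $\psi$ and times $t\ge0$, with
\begin{equation}\label{e.cov}
\operatorname{Cov}\bigl(\Phi_h(\psi_1,t_1),\Phi_h(\psi_2,t_2)\bigr)=\int_{B_{r(t_1\wedge t_2)}}\psi_1(x)\psi_2(x)\,dx .
\end{equation}
It is linear in $\psi$ and can be taken continuous in $t$. It represents the integral of $h\psi$ over the sphere $\partial B_{r(t)}$.

\subsection{Main results in dimension two}

The test functions form the span $H_0$ of the products $b(|x|)\psi(x)$, where $b\in C_c^\infty(0,\infty)$ and $\psi$ is a harmonic polynomial. For $\phi\in H_0$, write $\phi^s$ for the harmonic polynomial that equals $\phi$ on $\partial B_s$. In polar coordinates, the pairing of $h$ with $\phi$ is
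\[
(h,\phi)=\int_0^\infty\Phi_h(\phi^s,\pi s^2)\,ds .
\]
By \eqref{e.cov} its variance is $\int_{\R^2}\bigl(\int_{|x|}^\infty\phi^s(x)\,ds\bigr)^2dx$. For $\phi(se^{i\theta})=s^{-2}\sum_kc_k(s)e^{ik\theta}$ this equals
\[
2\pi\sum_k\int_0^\infty\Bigl|\int_\rho^\infty c_k(s)(\rho/s)^{|k|+1}\frac{ds}{s}\Bigr|^2\frac{d\rho}{\rho},
\]
which is the form given in \cite[\S3.1]{JLS}.

\begin{theorem}[Lateness {\cite[Theorem 1.2]{JLS}}]\label{t.late}
Let $d=2$ and $G_R(y)=L(\lfloor Ry_1\rfloor,\lfloor Ry_2\rfloor)$. As $R\to\infty$, the integrals $(G_R,\phi)=\int G_R\,\phi$ converge in law to $(h,\phi)$, jointly over any finite set of $\phi\in H_0$.
\end{theorem}

\begin{theorem}[Fixed time {\cite[Theorem 1.3]{JLS}}]\label{t.fixed}
Let $d=2$, $r=r(t)$ and
\[
(E_t,\phi)=\frac1r\sum_{x\in\Z^2}\bigl(1_{A_{T(t)}}(x)-1_{\B_r}(x)\bigr)\phi(x/r).
\]
As $t\to\infty$, the variables $(E_t,\phi)$ converge in law to $\Phi_h(\phi^1,\pi)$, jointly over any finite set of $\phi\in H_0$.
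\end{theorem}

\subsection{Main results in general dimensions}

For real $m\ge1$, let $A^m_t=m^{-1}A_{T(m^dt)}$ be the rescaled cluster. Each harmonic polynomial $\psi$ has a discrete harmonic approximation $\psi_{(m)}$ on $m^{-1}\Z^d$, recalled in \S\ref{s.poly}. Define\footnote{Our numbering of results in \cite{JLS} follows the arXiv version of January 2011. There the centering term is printed outside the normalizing bracket, and the rescaling that defines $\psi_{(m)}$ is the one for homogeneous $\psi$. We use the centering that gives mean zero, and extend $\psi\mapsto\psi_{(m)}$ linearly.}
\[
\Phi^m_A(\psi,t)=m^{-d/2}\Bigl(\sum_{x\in A^m_t}\psi_{(m)}(x)-m^dt\,\psi_{(m)}(0)\Bigr).
\]

\begin{theorem}[Harmonic moments {\cite[Theorem 1.4]{JLS}}]\label{t.clt}
Let $d\ge2$, and let $\psi_1,\dots,\psi_k$ be harmonic polynomials. As $m\to\infty$, the process $t\mapsto(\Phi^m_A(\psi_i,t))_{i\le k}$ converges in law to $t\mapsto(\Phi_h(\psi_i,t))_{i\le k}$ in the Skorokhod topology. In particular, all finite-dimensional distributions converge.
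\end{theorem}

The statement in \cite{JLS} is the finite-dimensional one. We deduce all three theorems from the following estimate.

\begin{theorem}[Mean-square lateness]\label{t.ms}
For each $d\ge2$ there is a constant $C$ such that, for all $n\ge2$,
\[
\EE\sum_{x\in A_n}L(x)^2\le Cn\log n .
\]
\end{theorem}

\subsection{Comparing the proofs}

In \cite{JLS}, Theorem~\ref{t.clt} requires at least the shape theorem of \cite{LBG}. Theorems~\ref{t.late} and~\ref{t.fixed} are derived there from the logarithmic fluctuation theorem of \cite{JLS1} and a van der Corput bound with polynomial weights. The later limit theorems for extended sources \cite{Sadovnik,Darrow} and for cylinders \cite{JLS3,BSY} also use a shape theorem or a bound on the maximal error. Here \S\ref{s.energy} replaces those inputs. The lateness theorem then follows from Theorem~\ref{t.clt} by Taylor's formula, with no second martingale argument and no number theory. The fixed-time theorem needs only a qualitative lattice point count, which we prove in \S\ref{s.fixed}.

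The limit field, the harmonic martingales and the polynomials $\psi_{(m)}$ are all from \cite{JLS}; the polynomials adapt a construction of Lov\'asz \cite{Lovasz}. Reading off the variance from the squared jumps, as we do, is also done in \cite[\S3]{JLS} and \cite{Darrow}. The function \eqref{e.gamma} comes from the work of Levine and Peres on the divisible sandpile \cite{LP2}, and they used the weight $\sum|x|^2$ to prove roundness of rotor-router aggregation \cite{LP1}. Positivity of the Coulomb energy is classical, as is its use (as an $H^{-1}$ norm) to compare solutions of nonlinear diffusion equations \cite{Brezis}. Dembo and Junge \cite{DJ} apply a different energy built from the potential kernel to external DLA. Lemma~\ref{l.planar} uses a crude version of the counting argument of \cite{LBG}. The new ingredient, as far as we know, is the comparison in Lemma~\ref{l.energy} and its use in place of a shape theorem.

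\section{General dimension}

Constants $c,C>0$ may change from line to line. They may depend on $d$ and on fixed test functions, times and exponents. ``With high probability'' means with probability tending to one.

\subsection{Standard facts}

Let $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$, so that $\Delta|x|^2=1$. For a finite set $D\subset\Z^d$, let $Y_D$ be the first site outside $D$ visited by a walk from the origin. Let $g_D(y)$ be the expected number of earlier visits to $y$, which vanishes for $y\notin D$. Optional stopping gives, for every $f:\Z^d\to\R$,
\begin{equation}\label{e.dynkin}
\EE f(Y_D)=f(0)+\sum_yg_D(y)\,\Delta f(y).
\end{equation}

The potential kernel is
\[
a(x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{1-\cos(x\cdot\xi)}{1-\frac1d\sum_i\cos\xi_i}\,d\xi .
\]
For $d\ge3$ this is $G(0)-G(x)$, where $G$ is the Green function. The formula shows that $a$ is even, $a(0)=0$ and $\Delta a=1_{\{0\}}$. For finitely supported $\mu,\nu:\Z^d\to\R$ put
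\[
\ip{\mu}{\nu}=\sum_{x,y}\mu(x)\nu(y)\,a(x-y).
\]
If $\sum\mu=0$, then $\sum_{x,y}\mu(x)\mu(y)\bigl(1-\cos((x-y)\cdot\xi)\bigr)=-|\hat\mu(\xi)|^2$. Hence
\begin{equation}\label{e.neg}
\ip{\mu}{\mu}\le0\qquad\text{whenever }\textstyle\sum\mu=0 .
\end{equation}

Apart from textbook inequalities, we quote three results.
\begin{enumerate}
\item[(F1)] \cite[Theorems 4.3.1 and 4.4.4]{LL} For $x\ne0$ we have $|a(x)-\alpha(|x|)|\le C|x|^{-d}$, where $\alpha$ is an antiderivative of $2s^{1-d}/\omega_d$ on $(0,\infty)$.
\item[(F2)] \cite[Chapter 2]{LL} The $k$-step transition probabilities of the walk are at most $Ck^{-d/2}$.
\item[(F3)] \cite[Chapter 7, Theorem 1.4]{EK} Let $M_m$ be c\`adl\`ag martingales in $\R^k$ started at $0$. Let $\Sigma(t)$ be a continuous, deterministic, symmetric matrix function with $\Sigma(0)=0$ and positive semidefinite increments. Suppose that for each $t$, as $m\to\infty$, we have $\EE\sup_{s\le t}|M_m(s)-M_m(s-)|\to0$ and $[M_m^i,M_m^j]_t\to\Sigma_{ij}(t)$ in probability. Then $M_m$ converges in law, in the Skorokhod topology, to the continuous centered Gaussian process with covariance $\Sigma(t\wedge t')$.
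\end{enumerate}

\subsection{Energy comparison: Proof of Theorem~\ref{t.ms}}\label{s.energy}

\begin{lemma}\label{l.energy}
Let $D_1\subset\dots\subset D_n$ be deterministic finite subsets of $\Z^d$, and let $Y_j=Y_{D_j}$. Then
\[
\sum_{j=1}^n\EE\gamma_j(X_j)\le\sum_{j=1}^n\EE\bigl[\gamma_j(Y_j)+\tfrac12a(Y_j)\bigr].
\]
\end{lemma}

\begin{proof}
By \eqref{e.dynkin}, $\EE a(Y_D-y)=a(y)+g_D(y)$ and $\EE|Y_D|^2=\sum_yg_D(y)$. So for any fixed finite set $A$,
\begin{equation}\label{e.key}
\sum_{y\in A}\EE a(Y_D-y)\le\sum_{y\in A}a(y)+\EE|Y_D|^2,\quad\text{with equality if }A=D .
\end{equation}
Let $\mu=1_{A_n}$, let $\nu_j$ be the law of $Y_j$, and let $\nu=\nu_1+\dots+\nu_n$. We evaluate the three terms in the expansion of $\ip{\mu-\nu}{\mu-\nu}$.

Given the earlier particles, $X_j$ is distributed as $Y_{A_{j-1}}$. The equality case of \eqref{e.key} therefore gives
\begin{align*}
\EE\ip{\mu}{\mu}&=2\sum_j\EE\sum_{i<j}a(X_j-X_i)=2\sum_j\EE\Bigl[|X_j|^2+\sum_{i<j}a(X_i)\Bigr]\\
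&=2\sum_j\EE\gamma_j(X_j)+2n\sum_j\EE a(X_j).
\end{align*}
The inequality in \eqref{e.key}, with $A=A_n$ and $D=D_j$, gives
\[
\EE\ip{\mu}{\nu}\le n\sum_j\EE a(X_j)+\sum_j\EE|Y_j|^2 .
\]
If $i\le j$, then $g_{D_i}$ vanishes on the support of $\nu_j$, so $\ip{\nu_i}{\nu_j}=\EE a(Y_j)$. Thus
\[
\ip{\nu}{\nu}=\sum_j(2j-1)\,\EE a(Y_j).
\]
Both $\mu$ and $\nu$ have total mass $n$, so \eqref{e.neg} applies:
\[
0\ge\EE\ip{\mu-\nu}{\mu-\nu}\ge2\sum_j\EE\gamma_j(X_j)-2\sum_j\EE\gamma_j(Y_j)-\sum_j\EE a(Y_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ms}]
Put $r_j=r(j)$ and $\beta_j(s)=s^2-j\alpha(s)$. Since $j=\omega_dr_j^d$, we have
\[
\beta_j'(r_j)=0,\qquad\beta_j''(s)=2+2(d-1)(r_j/s)^d .
\]
So $\beta_j(s)\ge\beta_j(r_j)+(s-r_j)^2$ for all $s>0$, and $\beta_j(s)\le\beta_j(r_j)+d$ for $r_j\le s\le r_j+1$.

Take $D_j=\B_{r_j}$, so that $r_j\le|Y_j|\le r_j+1$. By (F1), for $j\le n$,
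\begin{align*}
\gamma_j(Y_j)+\tfrac12a(Y_j)&\le\beta_j(r_j)+C\log n,\\
\gamma_j(X_j)&\ge\beta_j(r_j)+(|X_j|-r_j)^2-Cn(1+|X_j|)^{-d}.
\end{align*}
(The case $j=1$, where $X_1=0$, is covered by enlarging $C$.) The $X_j$ are distinct lattice points, so $\sum_{j\le n}(1+|X_j|)^{-d}\le C\log n$. Substituting in Lemma~\ref{l.energy} and canceling the terms $\beta_j(r_j)$ yields
\[
\EE\sum_{j\le n}(|X_j|-r_j)^2\le Cn\log n .
\]
Finally, $F(X_j)$ is the $j$th jump time of $T$, which has mean and variance $j$. From $|u^{1/d}-j^{1/d}|\le|u-j|\,j^{1/d-1}$ we get $\EE(r(F(X_j))-r_j)^2\le Cj^{2/d-1}\le C$. Since $L(X_j)=(r(F(X_j))-r_j)-(|X_j|-r_j)$, the theorem follows.
\end{proof}

\subsection{Discrete harmonic polynomials}\label{s.poly}

Let $P_k(x)=\prod_{j=1}^k\bigl(x+j-\frac{k+1}2\bigr)$. The polynomial $\psi_{(m)}$ is obtained from $\psi$ by replacing each factor $x_i^k$ of each monomial with $m^{-k}P_k(mx_i)$. We have
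\[
P_k(x\pm\tfrac12)=(x\pm\tfrac k2)P_{k-1}(x),\qquad\text{so}\qquad P_k(x+\tfrac12)-P_k(x-\tfrac12)=kP_{k-1}(x).
\]
The substitution thus turns second derivatives into centered second differences, and $x\mapsto\psi_{(m)}(x/m)$ is discrete harmonic on $\Z^d$ when $\psi$ is harmonic. Since $P_k$ is monic and has the parity of $k$, the polynomial $\psi_{(m)}-\psi$ has bounded degree and coefficients $O(m^{-2})$.

\subsection{Harmonic moments: Proof of Theorem~\ref{t.clt}}

\begin{lemma}\label{l.lln}
Fix $t>0$, $p\ge2$ and a polynomial $q$. Then
\begin{equation}\label{e.moment}
\EE\sum_{x\in A^m_t}(1+|x|)^p\le Cm^d ,
\end{equation}
and $m^{-d}\sum_{x\in A^m_t}q(x)\to\int_{B_{r(t)}}q$ in probability as $m\to\infty$.
\end{lemma}

\begin{proof}
Condition on $A_{j-1}$, and let $\sigma$ be the time at which the $j$th walk leaves it. By (F2) there is a $k\le Cj^{2/d}$ such that a walk from any starting point is in $A_{j-1}$ after $k$ steps with probability at most $\frac12$. Hence $\PP(\sigma>\ell k)\le2^{-\ell}$, and the Burkholder--Davis--Gundy inequality gives $\EE|X_j|^p\le C\,\EE\sigma^{p/2}\le Cj^{p/d}$. Summing over $j\le T(m^dt)$ and averaging over the independent clock proves \eqref{e.moment}.

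Now write $u=m^dt$, $r=r(u)$ and $A=A_{T(u)}$. We have $\#A/u\to1$ in probability, so $A\subset A_{\lceil2u\rceil}$ with high probability. Every site of $A\setminus\B_{(1+\eps)r}$ has $|L|\ge\eps r$. By Theorem~\ref{t.ms}, the expected number of sites of $A_{\lceil2u\rceil}$ with $|L|\ge\eps r$ is $O(\eps^{-2}r^{-2}u\log u)=o(u)$. Since $\eps>0$ is arbitrary, $\#(A\setminus\B_r)/u\to0$ in probability. Both $\#A/u$ and $\#\B_r/u$ tend to $1$, so also $\#(A\triangle\B_r)/u\to0$ in probability. By Cauchy--Schwarz and \eqref{e.moment}, we may therefore replace $m^{-d}\sum_{x\in A}q(x/m)$ by the Riemann sum $m^{-d}\sum_{x\in\B_r}q(x/m)$, which has the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.clt}]
By \eqref{e.dynkin}, $\psi_{(m)}(X_j/m)$ has conditional mean $\psi_{(m)}(0)$ given the earlier particles. Particles arrive at rate $m^d$ in the rescaled time $t$, so $\Phi^m_A(\psi,\cdot)$ is a martingale. Its paths have finite variation, with a jump $m^{-d/2}\psi_{(m)}(x)$ when $x$ joins the rescaled cluster. Applying Lemma~\ref{l.lln} to each monomial, we find that in probability
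\[
\bigl[\Phi^m_A(\psi_i,\cdot),\Phi^m_A(\psi_j,\cdot)\bigr]_t=m^{-d}\sum_{x\in A^m_t}(\psi_i)_{(m)}(x)\,(\psi_j)_{(m)}(x)\longrightarrow\int_{B_{r(t)}}\psi_i\psi_j .
\]
By \eqref{e.moment}, the largest jump up to time $t$ has fourth moment at most $m^{-2d}\,\EE\sum_{x\in A^m_t}\psi_{(m)}(x)^4=O(m^{-d})$. Now apply (F3).
\end{proof}

\section{Dimension two}

From now on $d=2$. Define
\[
\Psi^R(\psi,t)=\frac1R\Bigl(\sum_{x\in A_{T(R^2t)}}\psi(x/R)-R^2t\,\psi(0)\Bigr).
\]
By \S\ref{s.poly} and \eqref{e.moment}, $\EE\sup_{s\le t}|\Psi^R(\psi,s)-\Phi^R_A(\psi,s)|=O(1/R)$. So Theorem~\ref{t.clt} holds for $\Psi^R$ as well.

\subsection{Late and early sites}

Theorem~\ref{t.ms} concerns occupied sites only. We extend it to cover the holes in a disk.

\begin{lemma}\label{l.planar}
Let $U_\rho=\B_\rho\cup A_{T(\pi\rho^2)}$. With high probability as $\rho\to\infty$,
\[
\sum_{x\in U_\rho}L(x)^2\le\rho^2\log^4\rho\qquad\text{and}\qquad U_\rho\subset\B_{2\rho}.
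\]
\end{lemma}

\begin{proof}
Let $n=\lceil\rho^2\log^2\rho\rceil$. Fix $x\in\B_\rho$ and put $D=x+\B_{2\rho}$. Let every walk continue after it settles, and call it \emph{good} if it visits $x$ before leaving $D$. Let $p$ be the probability of this. Applying \eqref{e.dynkin} to the set $D\setminus\{x\}$ and the function $a(\cdot-x)$, and using (F1), we get
\[
(1-p)\bigl(\alpha(2\rho)-o(1)\bigr)\le a(x)\le\alpha(\rho)+o(1)
\]
uniformly in $x$. As $\alpha(s)=\frac2\pi\log s+\text{const}$, it follows that $p\ge c/\log\rho$.

If $x\notin A_n$, then every good walk among the first $n$ settled before reaching $x$, and hence inside $D$. So at most $\#D=O(\rho^2)$ of these walks are good. But the number of good walks is binomial with mean at least $c\rho^2\log\rho$, and Chernoff's bound gives $\PP(x\notin A_n)\le e^{-\rho^2}$ for large $\rho$. With high probability, then, $\B_\rho\subset A_n$ and $T(\pi\rho^2)\le n$, so that $U_\rho\subset A_n$. The first claim follows from Theorem~\ref{t.ms} and Markov's inequality.

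The set $A_{T(\pi\rho^2)}$ is connected. If it is not contained in $\B_{2\rho}$, it has at least $\rho/2$ sites with $|x|\ge3\rho/2$. Each of them has $|L(x)|\ge\rho/2$, which contradicts the first claim for large $\rho$.
\end{proof}

\subsection{Lateness: Proof of Theorem~\ref{t.late}}

Let $\phi(x)=b(|x|)\psi(x)$ with $b$ supported in $(0,K)$, and put $f(s)=\int_s^\infty b$. A site $x$ lies in $A_{T(\pi R^2s^2)}$ exactly when $Rs\ge|x|+L(x)$. Therefore
\begin{align*}
J_R&:=\int_0^\infty b(s)\,\Psi^R(\psi,\pi s^2)\,ds\\
&\phantom{:}=\frac1R\sum_{x\in\Z^2}\psi(x/R)\,f\Bigl(\frac{|x|+L(x)}R\Bigr)-R\,\psi(0)\int_0^\infty\pi s^2b(s)\,ds .
\end{align*}
The function $\psi(y)f(|y|)$ is smooth and compactly supported. Integration by parts, the mean value property and the midpoint rule give
\[
\psi(0)\int_0^\infty\pi s^2b(s)\,ds=\int_{\R^2}\psi(y)f(|y|)\,dy=\frac1{R^2}\sum_x\psi(x/R)f(|x|/R)+O(R^{-2}).
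\]
Thus
\[
J_R=\frac1R\sum_x\psi(x/R)\Bigl[f\Bigl(\frac{|x|+L(x)}R\Bigr)-f\Bigl(\frac{|x|}R\Bigr)\Bigr]+O(R^{-1}).
\]

Work on the event of Lemma~\ref{l.planar} with $\rho=(K+1)R$. For $x\notin U_\rho$, both values of $f$ vanish and so does $\phi(x/R)$. For $x\in U_\rho$, the factor $\psi(x/R)$ is bounded. Since $f'=-b$ and $f''$ is bounded, Taylor's formula gives
\[
J_R=-\frac1{R^2}\sum_xL(x)\phi(x/R)+O\Bigl(R^{-1}+R^{-3}\sum_{x\in U_\rho}L(x)^2\Bigr).
\]
As $\phi$ is Lipschitz, $R^{-2}\sum_xL(x)\phi(x/R)$ differs from $(G_R,\phi)$ by $O(R^{-3}\sum_{x\in\B_\rho}|L(x)|)$. Using $|L|\le1+L^2$, we conclude that with high probability
\[
(G_R,\phi)=-\int_0^\infty b(s)\,\Psi^R(\psi,\pi s^2)\,ds+O(R^{-1}\log^4R).
\]
The integral is a continuous function of the path $\Psi^R(\psi,\cdot)$, and $\phi^s=b(s)\psi$. By Theorem~\ref{t.clt}, $(G_R,\phi)$ converges in law to $-(h,\phi)$, jointly over any finite set of products $\phi$. Linearity extends this to $H_0$, and $-h$ has the same law as $h$. \qed

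\subsection{Fixed time: Proof of Theorem~\ref{t.fixed}}\label{s.fixed}

Because $E_t$ is centered by the lattice disk, some count of lattice points is needed. The following weak form of a classical estimate is enough.

\begin{lemma}\label{l.lattice}
For every polynomial $q$ on $\R^2$, as $r\to\infty$,
\[
\sum_{x\in\B_r}q(x/r)=r^2\int_{B_1}q+o(r).
\]
\end{lemma}

\begin{proof}
Write $y=[y]+\{y\}$ with $[y]\in\Z^2$ and $\{y\}\in Q=[-\frac12,\frac12)^2$. By the midpoint rule, the sum minus $r^2\int_{B_1}q$ equals $I_r+O(1)$, where
\[
I_r=\int_{\R^2}\bigl(1_{|[y]|<r}-1_{|y|<r}\bigr)\,q(y/r)\,dy .
\]
Only points $y=(r+u)\theta$ with $|u|\le1$ and $\theta\in\partial B_1$ contribute, and these satisfy $|[y]|=r+u-\theta\cdot\{y\}+O(1/r)$. Hence
\[
\frac{I_r}r=\int_{-1}^1\int_{\partial B_1}q(\theta)\bigl(1_{u<\theta\cdot\{(r+u)\theta\}+O(1/r)}-1_{u<0}\bigr)\,d\theta\,du+O(1/r).
\]
Let $\Theta$ and $Z$ be independent and uniform on $\partial B_1$ and $Q$. For nonzero $k\in\Z^2$ the variable $k\cdot\Theta$ has a density. So the Riemann--Lebesgue lemma gives $\EE[g(\Theta)e^{2\pi is\,k\cdot\Theta}]\to0$ as $s\to\infty$, for every continuous $g$. By Weyl's criterion, $(\Theta,\{s\Theta\})$ converges in law to $(\Theta,Z)$. Since $\PP(\Theta\cdot Z=u)=0$, the inner integral converges for each $u$. By bounded convergence,
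\[
\frac{I_r}r\longrightarrow2\pi\,\EE\Bigl[q(\Theta)\int_{-1}^1(1_{u<\Theta\cdot Z}-1_{u<0})\,du\Bigr]=2\pi\,\EE[q(\Theta)\,\Theta\cdot Z]=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fixed}]
Let $\psi=\phi^1$. Lemma~\ref{l.lattice} and the mean value property give
\[
(E_t,\psi)=\Psi^r(\psi,\pi)+o(1).
\]
In view of Theorem~\ref{t.clt}, it remains to show that $(E_t,\phi-\psi)\to0$ in probability.

Work on the event of Lemma~\ref{l.planar} with $\rho=r$, and let $W=A_{T(t)}\triangle\B_r$. Then $W\subset U_r\subset\B_{2r}$. The function $\phi-\psi$ is Lipschitz on $B_2$ and vanishes on the unit circle, so
\[
|(E_t,\phi-\psi)|\le Cr^{-2}\sum_{x\in W}\bigl||x|-r\bigr| .
\]
The $O(r^{4/3})$ sites within distance $r^{1/3}$ of $\partial B_r$ contribute $O(r^{5/3})$ to the sum. For every $x\in W$, the number $r$ lies between $|x|$ and $r(F(x))$, so $||x|-r|\le|L(x)|$. Each remaining site therefore contributes at most $r^{-1/3}L(x)^2$. Altogether, with high probability,
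\[
|(E_t,\phi-\psi)|\le Cr^{-1/3}\log^4r\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
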